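\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Gap probabilities on arbitrary sets for gases with convex repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the gap probability of a set with that of a single arc, for the circular $\beta$-ensemble with any $\beta>0$ and for every gas on the circle with a convex pair potential. For an arbitrary measurable set, the arc of essentially the same measure gives a lower bound, up to a factor polynomial in the number of particles. For a union of two arcs the bound holds without any loss, and extends to the whole distribution of the number of particles.
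\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$, and let $V:(0,2\pi)\to\R$ be a convex function with $V(2\pi-x)=V(x)$, extended periodically. Consider $N\ge2$ particles on $\T$ with joint density proportional to
\begin{equation}\label{gas}
\exp\Big(-\sum_{1\le i<j\le N}V(\theta_j-\theta_i)\Big).
\end{equation}
The choice $V(x)=-\beta\log(2\sin\frac x2)$ gives the circular $\beta$-ensemble (C$\beta$E), and $V(x)=\beta(2\sin\frac x2)^{-s}$, $s>0$, gives a Riesz gas. For a measurable set $J\subset\T$ of Lebesgue measure $|J|$, let $\cN(J)$ be the number of particles in $J$. Our subject is the gap probability
\[
P(J)=\Prob(\cN(J)=0).
\]
We write $p(G)$ for its value on an arc of length $G$, and put $p(G)=0$ for $G\ge2\pi$.

The study of a single large gap began with Dyson's electrostatic argument \cite{Dyson}. For the bulk limit of C$\beta$E, the $\mathrm{Sine}_\beta$ process, Valk\'o and Vir\'ag \cite{VV} found the asymptotics up to a constant factor. The constant was recently determined by Liu and Zhang \cite{LZ} and by Xu \cite{Xu}. We will use the following consequence of \cite[Theorem 1.1]{Xu}. There is $M_\beta>0$ such that for C$\beta$E, uniformly for $0<G<2\pi$ with $N\sin\frac G4\ge M_\beta$,
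\begin{equation}\label{onegap}
\log p(G)=D(G)+\frac14\Big(\frac\beta2+\frac2\beta-3\Big)\log\Big(N\sin\frac G4\Big)+O_\beta(1),
\end{equation}
where
\[
D(G)=\frac\beta2N^2\log\cos\frac G4+\frac{\beta-2}{2}N\log\frac{1+\sin\frac G4}{\cos\frac G4}.
\]

For several gaps and $\beta=2$, the asymptotics were studied by Widom \cite{Widom} and by Deift, Its and Zhou \cite{DIZ}, who described their oscillations by $\theta$-functions. For two gaps, the constant was found by Fahs and Krasovsky \cite{FK} in the bulk and by Krasovsky and Maroudas \cite{KM} at the soft edge; see also \cite{BCL}. These works rely on a determinantal structure and concern a fixed number of intervals. Here we ask what can be said about $P(J)$ when $J$ is arbitrary and the gas is not integrable.

Let $\Lambda$ be the Lipschitz constant of $V$ on $[\pi/N,\,2\pi-\pi/N]$. Then $\Lambda\le\beta N/\pi$ for C$\beta$E, and $\Lambda=O(N^{s+1})$ for a Riesz gas. Our first result is the following.

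\begin{theorem}\label{thm1}
For every measurable set $J\subset\T$ and every $0<\eta\le1/N$,
\begin{equation}\label{main}
P(J)\ge\frac{\eta^2}{10^4\,N^2(1+\Lambda N\eta)}\;p(|J|+\eta).
\end{equation}
\end{theorem}

The set may depend on $N$ and may have infinitely many components. For C$\beta$E it follows that both terms of $D$ bound the gap probability of every set from below.

\begin{cor}\label{cor1}
Fix $\beta,\kappa>0$. There are $c,C>0$ such that for C$\beta$E with $N$ sufficiently large and every measurable $J$ with $|J|\le2\pi-\kappa$,
\[
P(J)\ge cN^{-6}p(|J|).
\]
If also $N\sin\frac{|J|}4\ge M_\beta$, then $\log P(J)\ge D(|J|)-C\log N$.
\end{cor}

The prefactor in \eqref{main} disappears at zero temperature. Let $e_N(E)$ be the infimum of $\sum_{i<j}V(\theta_j-\theta_i)$ over distinct points $\theta_1,\dots,\theta_N\in E$.

\begin{cor}\label{cor2}
If $E\subset\T$ is measurable, $0<|E|<2\pi$, and $E^*$ is an arc of length $|E|$, then $e_N(E)\le e_N(E^*)$ for every $N\ge2$.
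\end{cor}

For the logarithmic potential, the limit $N\to\infty$ gives the classical bound $\mathrm{cap}\,E\ge\sin(|E|/4)$ for compact subsets of the unit circle; see \cite[Chapter 9]{Pom}.

For two gaps we obtain an exact inequality at every temperature.

\begin{theorem}\label{thm2}
Let $A,B$ be disjoint arcs, and let $A^*,B^*$ be adjacent arcs of the same respective lengths. Then for all integers $k,l\ge0$,
\begin{equation}\label{two}
\Prob\big(\cN(A)\le k,\ \cN(B)\le l\big)\ge\Prob\big(\cN(A^*)\le k,\ \cN(B^*)\le l\big).
\end{equation}
In particular $P(A\cup B)\ge p(|A|+|B|)$. Moreover, for every convex function $\phi$,
\begin{equation}\label{convex}
\E\,\phi(\cN(A\cup B))\ge\E\,\phi(\cN(A^*\cup B^*)).
\end{equation}
The same statements hold for bounded intervals and the $\mathrm{Sine}_\beta$ process, for every $\beta>0$.
\end{theorem}

\begin{remark}
We expect that $P(J)\ge p(|J|)$ for every measurable $J$. We do not prove this for three or more arcs. Because of its prefactor, \eqref{main} gives no information in the $\mathrm{Sine}_\beta$ scaling; for C$\beta$E it is useful when $N|J|\gg\sqrt{\log N}$. Both theorems use rotation invariance, so they do not apply at the soft edge.
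\end{remark}

The closest extremal theorem known to us is due to Abreu and Speckbacher \cite{AS}. They show that intervals maximize the concentration of band-limited functions, that is, the largest eigenvalue of the sine-kernel operator. Our method is different. It uses two known properties of ordered particles: their density is log-concave, and it satisfies the FKG lattice condition. For $\beta$-ensembles on the line see Baslingker, Krishnapur and Madiman \cite{BKM}, and for applications to gaps see \cite{Johnston,LZ}.

The main step towards Theorem \ref{thm1} is a bound for finitely many arcs. Call $w:\R\to[0,\infty)$ \emph{admissible} if it is log-concave, $w(2\pi-x)=w(x)$, and $\{w>0\}=(\alpha,2\pi-\alpha)$ for some $0\le\alpha<\pi$. Set
\[
Z_w(J)=\int_{(\T\setminus J)^N}\prod_{i<j}w(\theta_j-\theta_i)\,d\theta,
\]
with differences taken in $[0,2\pi)$, and let $z_w(G)$ be its value on an arc of length $G$ (zero if $G\ge2\pi$). Thus $P(J)=Z_w(J)/Z_w(\emptyset)$ for $w=e^{-V}\one_{(0,2\pi)}$.

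\begin{lemma}[Splitting of a gap]\label{split}
Let $w$ be admissible and let $J$ be a union of at most $m$ closed arcs. Then for every $\ve>0$,
\[
Z_w(J)\ge\frac{\ve}{4\pi N}\,z_w(|J|+m\ve).
\]
\end{lemma}

The idea of the proof is as follows. Take a configuration with one gap, relabel its particles in several ways, and form a convex combination of the copies. The result has several gaps of prescribed lengths, and by convexity its energy is no larger. Two difficulties remain: the averaging must not lose volume, and the new gaps must appear in the right places.

In Section \ref{secorder} we deal with the first by coupling the copies through Knothe maps \cite{Knothe}, as in transport proofs of the Brunn--Minkowski and Pr\'ekopa--Leindler inequalities. The lattice condition makes this coupling monotone (cf.\ \cite{KR}). In Section \ref{secplace} we use that monotonicity to choose the labels, by an iteration of the kind familiar from Tarski's fixed point theorem \cite{Tarski}. Lemma \ref{split} is proved in Section \ref{secsplit}, Theorem \ref{thm1} and its corollaries in Section \ref{secthm1}, and Theorem \ref{thm2} in Section \ref{secthm2}.

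\section{Ordered configurations}\label{secorder}

Let $w$ be admissible. For $z\in\R^N$ put
\[
W(z)=\prod_{1\le i<j\le N}w(z_j-z_i).
\]
This function vanishes unless $z_1<\dots<z_N<z_1+2\pi$. We always extend $z$ to a sequence indexed by $\Z$ through $z_{l+N}=z_l+2\pi$, and we write $\one=(1,\dots,1)$.

The function $W$ is log-concave, and it is continuous on the open convex set $\{W>0\}$. Both $W$ and Lebesgue measure are invariant under translations $z\mapsto z+u\one$, under the shift of labels $(z_l)\mapsto(z_{l+1})$, and under the reflection $(z_l)\mapsto(-z_{-l})$. The last two statements use the symmetry of $w$.

Given $u\in\R$ and $k\in\Z$, almost every unordered configuration on $\T$ has exactly one labelling with $z_k<u<z_{k+1}$. Hence
\begin{equation}\label{label}
\frac{Z_w(J)}{N!}=\int W(z)\,\one\{z_k<u<z_{k+1},\ z_l\notin J+2\pi\Z\text{ for all }l\}\,dz .
\end{equation}

\subsection{The lattice condition}

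Let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Then
\begin{equation}\label{lattice}
W(z)W(z')\le W(z\vee z')W(z\wedge z').
\end{equation}
Indeed, fix $i<j$. The differences between the $j$th and $i$th coordinates of $z\vee z'$ and of $z\wedge z'$ lie between $z_j-z_i$ and $z'_j-z'_i$, and have the same sum as these two numbers. So \eqref{lattice} holds factor by factor, by log-concavity of $w$.

We use three standard results. For the first two see \cite{KR}, and for the third see \cite{Prekopa}.
\begin{itemize}
\item \emph{Four functions theorem.} If nonnegative Borel functions on $\R^d$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then $\int f_1\int f_2\le\int f_3\int f_4$.
\item \emph{FKG inequality.} If a probability density satisfies \eqref{lattice}, then two decreasing events are nonnegatively correlated. Consequently, a decreasing and an increasing event are nonpositively correlated.
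\item \emph{Pr\'ekopa's theorem.} Marginals of a log-concave density are log-concave.
\end{itemize}

\subsection{A monotone coupling}

Fix $0<h<2\pi$ with $z_w(h)>0$. For $k\in\Z$ let
\[
K_k=\{z\in\R^N:\ z_k<0,\ z_{k+1}>h\},\qquad f_k=\frac{W\one_{K_k}}{\mathcal A},\qquad \mathcal A=\frac{z_w(h)}{N!}.
\]
By \eqref{label}, each $f_k$ is a probability density. It describes the gas conditioned on the gap $[0,h]$, labelled so that the gap follows particle $k$.

Let $T^k:(0,1)^N\to\R^N$ be the Knothe map of $f_k$. That is, $T^k_l(\xi)$ is the $\xi_l$-quantile of the conditional law of $z_l$ given $z_i=T_i^k(\xi)$ for $1\le i<l$. The marginals of $f_k$ are log-concave, so they are positive and continuous on the projections of the open convex set $\{f_k>0\}$. Thus $T^k_l$ is a Borel function of $\xi_1,\dots,\xi_l$, and it is $C^1$ and strictly increasing in $\xi_l$. Its derivative $\partial_lT^k_l$ is the reciprocal of the conditional density. Therefore $T^k(\xi)\in K_k$ and
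\begin{equation}\label{jac}
W(T^k(\xi))\prod_{l=1}^N\partial_lT^k_l(\xi)=\mathcal A .
\end{equation}
Since $K_{k+N}=K_k-2\pi\one$, we also have $T^{k+N}=T^k-2\pi\one$.

\begin{prop}\label{mono}
For all $k$ and $\xi$, we have $T^{k+1}(\xi)\le T^k(\xi)$ coordinatewise.
\end{prop}

\begin{proof}
Let $f_k(z)>0$ and $f_{k+1}(z')>0$. Then $z'_k<z'_{k+1}<0$ and $z_{k+2}>z_{k+1}>h$. It follows that $z\vee z'\in K_k$ and $z\wedge z'\in K_{k+1}$. By \eqref{lattice},
\[
f_k(z)f_{k+1}(z')\le f_k(z\vee z')f_{k+1}(z\wedge z')\qquad\text{for all }z,z'\in\R^N.
\]
By the four functions theorem, the marginals $f_k^{(l)}$, $f_{k+1}^{(l)}$ on the first $l$ coordinates satisfy the same inequality.

Let $v,v'\in\R^{l-1}$ be the first $l-1$ coordinates of $T^k(\xi)$ and $T^{k+1}(\xi)$, and suppose by induction that $v'\le v$. For $s<t$ we obtain
\[
f^{(l)}_k(v,s)\,f^{(l)}_{k+1}(v',t)\le f^{(l)}_k(v,t)\,f^{(l)}_{k+1}(v',s).
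\]
Integration over $s<r<t$ shows that the conditional distribution function of $z_l$ at $r$ is no larger under $f_k$ than under $f_{k+1}$. Hence $T^{k+1}_l(\xi)\le T^k_l(\xi)$.
\end{proof}

\begin{prop}\label{density}
Let $t_1,\dots,t_m>0$ have sum $1$, and let $n\in\Z^m$. Put $S^n=\sum_jt_jT^{n_j}$. If $\xi$ is uniform on $(0,1)^N$, then for every Borel set $B\subset\R^N$,
\[
\Prob(S^n(\xi)\in B)\le\frac1{\mathcal A}\int_BW(z)\,dz .
\]
\end{prop}

\begin{proof}
The map $S^n$ is triangular, and $S^n_l$ is $C^1$ and strictly increasing in $\xi_l$. Changing variables one coordinate at a time gives
\[
\int_BW\,dz\ge\int\one_B(S^n)\,W(S^n)\prod_{l=1}^N\partial_lS^n_l\,d\xi .
\]
Log-concavity gives $W(S^n)\ge\prod_jW(T^{n_j})^{t_j}$. The arithmetic-geometric mean inequality gives $\partial_lS^n_l\ge\prod_j(\partial_lT_l^{n_j})^{t_j}$. By \eqref{jac}, the integrand is at least $\mathcal A\,\one_B(S^n)$.
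\end{proof}

\section{Placing the gaps}\label{secplace}

Fix $\xi$. We cut the gap out of each configuration $T^k(\xi)$ by setting
\begin{equation}\label{ydef}
L=2\pi-h,\qquad y^k_l=T^k_l(\xi)-h\Big\lceil\frac{l-k}N\Big\rceil,\qquad k,l\in\Z .
\end{equation}
This array has the following properties:
\begin{enumerate}
\item[(a)] $y^k_l$ is strictly increasing in $l$, and $y^k_k<0<y^k_{k+1}$;
\item[(b)] $y^k_{l+N}=y^k_l+L$ and $y^{k+N}_l=y^k_l-L$;
\item[(c)] $y^{k+1}_l\le y^k_l$.
\end{enumerate}
Properties (a) and (b) follow from $T^k(\xi)\in K_k$ and periodicity. If $l\not\equiv k+1\pmod N$, the two ceilings involved in (c) agree, and (c) is Proposition \ref{mono}. For $l=k+1$ we have $y^{k+1}_{k+1}<0<y^k_{k+1}$ by (a), and the remaining $l$ follow from (b).

The next proposition shows that the labels can be chosen so that the cuts fall at prescribed points, up to a common translation.

\begin{prop}\label{fixed}
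Let $t_1,\dots,t_m>0$ have sum $1$, and let $0=q_1<\dots<q_m<L$. For $n\in\Z^m$ put $x_l(n)=\sum_jt_jy_l^{n_j}$. Then there are $n\in\Z^m$ with $0\le n_1<N$ and $c\in(-2L,0)$ such that
\begin{equation}\label{good}
x_{n_j}(n)\le q_j+c\le x_{n_j+1}(n),\qquad j=1,\dots,m.
\end{equation}
\end{prop}

\begin{proof}
Consider
\[
\Phi(n)=\max_j\big(x_{n_j}(n)-q_j\big).
\]
By (b), both $\Phi$ and the conditions \eqref{good} are unchanged when $N$ is added to all coordinates of $n$. By (a) and (b),
\[
y^k_l>L\Big(\Big\lceil\frac{l-k}N\Big\rceil-1\Big)\ge L\,\frac{l-k}{N}-L .
\]
Taking for $l$ the largest coordinate of $n$, we find
\begin{equation}\label{coercive}
\Phi(n)>-2L+\frac LN\sum_jt_j\big(\max_in_i-n_j\big).
\end{equation}
So the differences $n_i-n_j$ are bounded on every sublevel set of $\Phi$. It follows that $\Phi$ attains its minimum $c$. We have $c>-2L$ by \eqref{coercive}, and $c\le\Phi(0)=y^0_0<0$.

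Start from a minimizer $n$. It satisfies all the left inequalities in \eqref{good}. If a right inequality fails, say $x_{n_j+1}(n)<q_j+c$, increase $n_j$ by one. By (c), no $x_l$ increases in this step. Therefore all the left inequalities persist, those that were strict remain strict, and the $j$th becomes strict.

Suppose that this step could be repeated indefinitely. Since $\Phi\le c$ throughout, the differences $n_i-n_j$ stay bounded. Every coordinate is therefore increased at some time. After that, all the left inequalities are strict, so $\Phi(n)<c$. This contradicts the definition of $c$.

Hence the procedure stops at a solution of \eqref{good}. Adding a multiple of $N$ to all coordinates, we may arrange that $0\le n_1<N$.
\end{proof}

\section{Splitting of a gap: Proof of Lemma \ref{split}}\label{secsplit}

We may assume that $J$ is nonempty and $z_w(|J|+m\ve)>0$. Let $J^\ve=J+[0,\ve]$ and $h=|J^\ve|$. Then $h\le|J|+m\ve<2\pi$. Since $z_w$ is nonincreasing, it is enough to prove that
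\begin{equation}\label{goal}
Z_w(J)\ge\frac{\ve}{4\pi N}\,z_w(h).
\end{equation}
From now on $m$ denotes the number of components of $J^\ve$. After a rotation, they are the arcs $[a_j,b_j]$ with
\[
0=a_1<b_1<a_2<\dots<b_m<2\pi .
\]
Put
\[
g_j=b_j-a_j\ge\ve,\qquad t_j=\frac{g_j}h,\qquad q_j=a_j-\sum_{i<j}g_i .
\]
Then $0=q_1<\dots<q_m<L$.

Fix $\xi$, and let $n$ and $c$ be given by Proposition \ref{fixed}. Since $x_l(n)$ increases in $l$ and $x_{l+N}(n)=x_l(n)+L$, the inequalities \eqref{good} imply
\begin{equation}\label{order}
n_1\le n_2\le\dots\le n_m\le n_1+N .
\end{equation}
By \eqref{ydef}, the configuration $z=S^n(\xi)$ is given by
\[
z_l=x_l(n)+\sum_{i=1}^mg_i\Big\lceil\frac{l-n_i}N\Big\rceil .
\]
We estimate the ceilings using \eqref{order}. For $l=n_j$, they are at most $1$ when $i<j$, and at most $0$ when $i\ge j$. For $l=n_j+1$, they are at least $1$ when $i\le j$, and at least $0$ when $i>j$. Together with \eqref{good}, this gives
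\begin{equation}\label{avoid}
z_{n_j}\le a_j+c,\qquad z_{n_j+1}\ge b_j+c,\qquad j=1,\dots,m.
\end{equation}

For $u\in\R$ and $n\in\Z^m$ define
\[
B_n(u)=\big\{z:\ z_l\notin J+u+2\pi\Z\ \text{ for all }l,\quad z_{n_j}<a_j+u<z_{n_j+1}\ \text{ for all }j\big\}.
\]
If $c<u<c+\ve$, then $J+u$ lies in the interior of $J^\ve+c$, and $a_j+c<a_j+u<b_j+c$. So \eqref{avoid} shows that $S^n(\xi)\in B_n(u)$ for all such $u$. We have proved that, for every $\xi$,
\begin{equation}\label{count}
\int_{-2L}^{\ve}\ \sum_{n:\ 0\le n_1<N}\one\{S^n(\xi)\in B_n(u)\}\,du\ge\ve .
\end{equation}

Now fix $u$ and $n_1$. As $n_2,\dots,n_m$ vary, the sets $B_n(u)\cap\{W>0\}$ are disjoint. By \eqref{label} and rotation invariance, the integral of $W$ over their union is at most $Z_w(J)/N!$. Take the expectation of \eqref{count} and apply Proposition \ref{density} to each term. The result is
\[
\ve\le(2L+\ve)\,N\,\frac{Z_w(J)}{N!\,\mathcal A}\le4\pi N\,\frac{Z_w(J)}{z_w(h)},
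\]
where we used $L=2\pi-h$ and $h\ge\ve$. This is \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm1}}\label{secthm1}

Let $w=e^{-V}\one_{(0,2\pi)}$ and $G=|J|$. We may assume that $G+\eta<2\pi$. Set
\begin{equation}\label{param}
M=\Big\lceil\frac{32N}\eta+2\pi\Lambda N^2\Big\rceil,\qquad\delta=\frac{2\pi}M,\qquad\lambda=\frac\eta8,\qquad\ve=\frac\eta{5M}.
\end{equation}
Then
\begin{equation}\label{parineq}
\frac{2\delta}\lambda\le\frac\pi N,\qquad\delta\Lambda N^2\le1,\qquad M\le\frac{33N(1+\Lambda N\eta)}\eta .
\end{equation}

\subsection{Reduction to finitely many arcs}

Define
\[
w_\delta(x)=\min\{w(x-2\delta),\,w(x+2\delta)\}.
\]
This function is admissible. By log-concavity of $w$, it satisfies $w_\delta(x)\le w(x+u)$ for $|u|\le2\delta$.

Divide $\T$ into $M$ cells of length $\delta$. In each cell $Q$ choose a closed arc of length $|J\cap Q|$, and let $J'$ be the union of these arcs. If $\theta_i$ and $\theta_i'$ lie in the same cell for every $i$, then
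\[
\prod_{i<j}w(\theta_j-\theta_i)\ge\prod_{i<j}w_\delta(\theta'_j-\theta'_i).
\]
The sets $(\T\setminus J)^N$ and $(\T\setminus J')^N$ have equal measure in each product of $N$ cells. Hence $Z_w(J)\ge Z_{w_\delta}(J')$, and Lemma \ref{split} gives
\begin{equation}\label{step1}
Z_w(J)\ge\frac\ve{4\pi N}\,z_{w_\delta}\Big(G+\frac\eta5\Big).
\end{equation}

\subsection{Return to the original potential}

We claim that
\begin{equation}\label{step2}
z_{w_\delta}\Big(G+\frac\eta5\Big)\ge\frac7{8e}\,z_w(G+\eta).
\end{equation}
Let $\cH=-\log W$, and let $z^*_l=2\pi l/N$. For any $y$ with $W(y)>0$, the average of $N$ consecutive label shifts of $y$ is a translate of $z^*$. By convexity, $\cH(z^*)\le\cH(y)$.

Suppose in addition that $y_0<0$ and $y_1>G+\eta$, and put $z=(1-\lambda)y+\lambda z^*$. Then $z_0<0$ and
\[
z_1>(1-\lambda)(G+\eta)\ge G+\eta-2\pi\lambda\ge G+\frac\eta5 .
\]
For $1\le i<j\le N$ and $|u|\le2\delta$ we write
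\[
z_j-z_i+u=(1-\lambda)(y_j-y_i)+\lambda\big(z_j^*-z_i^*+u/\lambda\big).
\]
By \eqref{parineq}, the last bracket lies in $[\pi/N,2\pi-\pi/N]$. Therefore
\[
V(z_j-z_i+u)\le(1-\lambda)V(y_j-y_i)+\lambda V(z_j^*-z_i^*)+2\delta\Lambda .
\]
Summing over pairs, we obtain
\[
-\sum_{i<j}\log w_\delta(z_j-z_i)\le(1-\lambda)\cH(y)+\lambda\cH(z^*)+\delta\Lambda N^2\le\cH(y)+1 .
\]
The map $y\mapsto z$ has Jacobian $(1-\lambda)^N\ge1-N\lambda\ge7/8$. Integration over $y$, together with \eqref{label}, proves \eqref{step2}.

Combine \eqref{step1} and \eqref{step2}, and divide by $Z_w(\emptyset)$. By \eqref{param} and \eqref{parineq},
\[
P(J)\ge\frac7{8e}\cdot\frac1{4\pi N}\cdot\frac{\eta^2}{165N(1+\Lambda N\eta)}\;p(G+\eta).
\]
Since $\frac{8e}7\cdot4\pi\cdot165<10^4$, Theorem \ref{thm1} follows. \qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

For C$\beta$E take $\eta=N^{-2}$. Then $\Lambda N\eta\le\beta/\pi$, and \eqref{main} gives $P(J)\ge c_\beta N^{-6}p(G+\eta)$ with $G=|J|$.

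If $N\sin\frac G4\ge M_\beta$, then $p(G+\eta)\ge c\,p(G)$ by \eqref{onegap}, because $D'=O_{\beta,\kappa}(N^2)$ on $(0,2\pi-\kappa/2)$. Otherwise $G+\eta\le G_1$, where $N\sin\frac{G_1}4=M_\beta+1$. In that case \eqref{onegap} gives $p(G+\eta)\ge p(G_1)\ge c\ge c\,p(G)$. This proves the first assertion of Corollary \ref{cor1}, and the second follows from \eqref{onegap}.

For Corollary \ref{cor2}, apply Theorem \ref{thm1} to $J=\T\setminus E$ and the potential $bV$, $b>0$. Keep $N$ and $0<\eta<\min\{1/N,|E|\}$ fixed. With $I$ an open arc of length $|E|-\eta$, we obtain
\[
(2\pi)^Ne^{-b\,e_N(E)}\ge\frac{\eta^2}{10^4N^2(1+b\Lambda N\eta)}\int_{I^N}\exp\Big(-b\sum_{i<j}V(\theta_j-\theta_i)\Big)d\theta .
\]
Take logarithms, divide by $b$, and let $b\to\infty$. Since $V$ is continuous on $(0,2\pi)$, this gives $e_N(E)\le e_N(I)$.

Any configuration of distinct points in $E^*$ can be contracted into $I$, and the resulting change of energy tends to zero with $\eta$. Hence $e_N(E)\le e_N(E^*)$. \qed

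\section{Two arcs: Proof of Theorem \ref{thm2}}\label{secthm2}

After a rotation we may assume that
\[
A=A^*=(-\alpha,0),\qquad B=(d-\gamma,d),\qquad B^*=(0,\gamma),\qquad 0<d<2\pi .
\]
Label the particles so that $z_0<0<z_1$. For $r=0,\dots,N$, the event $\cN((0,d))=r$ is, up to a null set,
\[
\Omega_r=\{z:\ z_0<0<z_1,\ z_r<d<z_{r+1}\}.
\]
This set is closed under $\vee$ and $\wedge$. So the conditional law $\Prob_r$, whose density is proportional to $W\one_{\Omega_r}$, satisfies \eqref{lattice}.

On $\Omega_r$ the three events in \eqref{two} are
\begin{align*}
U&=\{\cN(A)\le k\}=\{z_{-k}\le-\alpha\},\\
F&=\{\cN(B)\le l\}=\{z_{r-l}\le d-\gamma\},\\
F^*&=\{\cN(B^*)\le l\}=\{z_{l+1}\ge\gamma\}.
\end{align*}
The events $U$ and $F$ are decreasing, while $F^*$ is increasing.

The reflection $(z_i)\mapsto(d-z_{r+1-i})$ preserves $W$, Lebesgue measure and $\Omega_r$. It exchanges $F$ and $F^*$, so $\Prob_r(F)=\Prob_r(F^*)$. Applying the FKG inequality twice,
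\[
\Prob_r(U\cap F)\ge\Prob_r(U)\Prob_r(F)=\Prob_r(U)\Prob_r(F^*)\ge\Prob_r(U\cap F^*).
\]
Averaging over $r$ proves \eqref{two}. The case $k=l=0$ is the inequality for gap probabilities.

For nonnegative integers $X,Y$ and $k\ge1$ we have
\[
(k-X-Y)_+=\sum_{i=0}^{k-1}\one\{X\le i\}\,\one\{Y\le k-1-i\}.
\]
Thus \eqref{two} implies
\[
\E\big(k-\cN(A\cup B)\big)_+\ge\E\big(k-\cN(A^*\cup B^*)\big)_+ .
\]
The two counts have the same mean, so the same inequality holds for the functions $x\mapsto(x-k)_+$. Every convex function on the nonnegative integers is an affine function plus a nonnegative combination of these. This proves \eqref{convex}.

Finally, the points of C$\beta$E, multiplied by $N$, converge in distribution to the $\mathrm{Sine}_\beta$ process \cite{KS,Nakano}. This process is stationary with finite intensity, so the counts in finitely many bounded intervals converge jointly. Therefore \eqref{two} passes to the limit, and \eqref{convex} follows from it as above. \qed

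\end{document}
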